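\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assA}{Assumption A}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert#1\rVert}
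\newcommand{\abs}[1]{\lvert#1\rvert}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\AW}{AW}
\DeclareMathOperator{\LP}{LP}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Prism}{Prism}

\begin{document}

\title{On computability of simplicial volumes of products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simplicial volume is not multiplicative, and its value is unknown already for a product of two closed hyperbolic $3$-manifolds. We prove that the $\ell^1$-seminorm on the homology of a finite direct product of hyperbolic groups can be computed to any precision, in every degree, from presentations of the factors. More precisely, we construct finite linear programs, indexed by a scale $R$, whose values approximate the seminorm with error $O(\log R/R)$. It follows that every product of closed negatively curved manifolds has computable simplicial volume. The same holds for every closed manifold covered by a product of rank-one symmetric spaces of non-compact type.
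\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1982, Gromov \cite{Gr82} developed the theory of the \emph{simplicial volume} $\norm{M}$ of an oriented closed connected manifold $M$. This homotopy invariant is the infimum of $\sum\abs{a_i}$ over the real singular cycles $\sum a_i\sigma_i$ that represent the fundamental class. Gromov and Thurston \cite{Gr82,Th79} showed that, for a Riemannian manifold, the ratio $\norm{M}/\vol(M)$ depends only on the universal cover. For real hyperbolic space $\HH^n$, it is the reciprocal of the volume of a regular ideal simplex.

This ratio is positive for every symmetric space of non-compact type \cite{LS06,Bu07}. Among these spaces, however, its value has been found in only one further case: Bucher \cite{Bu08} proved that $\norm{M}=6\chi(M)$ if $M$ is covered by $\HH^2\times\HH^2$.

\medskip
\noindent\textbf{Simplicial volumes of products.}
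\smallskip

For manifolds $M_1$ and $M_2$ of dimensions $n_1$ and $n_2$, Gromov proved that
\begin{equation}\label{e:gromov}
\norm{M_1}\,\norm{M_2}\leq\norm{M_1\times M_2}\leq\binom{n_1+n_2}{n_1}\norm{M_1}\,\norm{M_2}.
\end{equation}
Bowen, De Loera, Develin, and Santos \cite{BDDS05} studied products of two surfaces through triangulations of products of polygons. Bucher's theorem shows that the correct factor in that case is $3/2$, so neither bound in \eqref{e:gromov} gives the answer. The lower bound was also improved in \cite{Bu09} for products with one surface factor. As Heuer and L\"oh point out in \cite[Section~2.4]{HL21}, computing the seminorms of products appears to be hard in general. The values for $\HH^3\times\HH^2$ and $\HH^3\times\HH^3$ are unknown.

In the absence of a formula, one can ask whether these numbers are \emph{computable}, that is, whether an algorithm can approximate them with any prescribed error. One half of this is always possible. By enumerating cycles, one obtains upper bounds that converge to $\norm{M}$, so every simplicial volume is right-computable \cite{HL19b}. This procedure gives no indication of when to stop, and it is undecidable in general whether $\norm{M}=0$ \cite{We05}. Linear programming computes the stable commutator length in free groups \cite{Ca09} and gives lower bounds for the simplicial volume of one-relator groups \cite{HL19a}, but both methods are two-dimensional. To our knowledge, no procedure giving convergent lower bounds was available for products of hyperbolic manifolds such as the two above.

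\medskip
\noindent\textbf{Statement of main results.}
\smallskip

We settle the computability question for all finite products of hyperbolic groups (Theorem~\ref{t:groups}). We then apply this to manifolds (Theorem~\ref{t:manifolds}) and to locally symmetric spaces (Theorem~\ref{t:symmetric}). The $\ell^1$-seminorm $\norm{\cdot}_1$ on group homology is recalled in Section~\ref{sec:seminorm}.

\begin{thmx}\label{t:groups}
There is an algorithm that takes finite presentations of hyperbolic groups $\Gamma_1,\dots,\Gamma_k$, a rational cycle $z$ of any degree in the bar complex of $\Gamma_1\times\dots\times\Gamma_k$, and a rational number $\epsilon>0$, and returns a rational number within $\epsilon$ of $\norm{[z]}_1$.
\end{thmx}

The class $[z]$ need not be a cross product, and the groups may have torsion. Since the seminorm is not multiplicative, the statement is not a formal consequence of its case $k=1$, even for cross products.

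\begin{thmx}\label{t:manifolds}
Let $M$ be an oriented closed connected manifold. Suppose that a finite-index subgroup of $\pi_1(M)$ maps onto a finite product of hyperbolic groups with amenable kernel. Then $\norm{M}$ is computable. In particular, this holds for every finite product of oriented closed connected manifolds of negative sectional curvature.
\end{thmx}

\begin{thmx}\label{t:symmetric}
Let $X$ be a finite product of rank-one symmetric spaces of non-compact type. Then every oriented closed connected Riemannian manifold $M$ with universal cover $X$ has computable simplicial volume. If $X$ carries the metric given by the Killing form, then the constant $\norm{M}/\vol(M)$ is computable.
\end{thmx}

Theorem~\ref{t:symmetric} includes quotients by irreducible lattices, such as the closed arithmetic quotients of $(\HH^2)^a\times(\HH^3)^b$. Our method does not give closed formulas. It also does not apply to irreducible symmetric spaces of higher rank.

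\medskip
\noindent\textbf{Strategy of the proofs.}
\smallskip

Theorem~\ref{t:groups} follows from an error estimate, which we state in the following setting.

\begin{assA}
\quad
\begin{enumerate}
\item[(i)] $\Gamma=\Gamma_1\times\dots\times\Gamma_k$, and each $\Gamma_j$ is given with at most $s$ generators.
\item[(ii)] The word metric of each $\Gamma_j$ is $\delta$-hyperbolic in the sense of \eqref{e:hyp}, where $\delta\in\N$.
\item[(iii)] $z$ is an $n$-cycle in the bar complex of $\Gamma$. The projection of each simplex of $z$ to each $\Gamma_j$ has diameter at most $d_0$, where $d_0\in\N$.
\end{enumerate}
\end{assA}

We enlarge the bar complex of $\Gamma_j$ by formal simplices, which we call \emph{ranked trees}. Such a tree records the shape of a configuration of points near each place where it branches, together with a linear order on the inner edges. It does not record the long stretches between the branch points. The trees whose local shapes have diameter at most $R$ form a complex that is finite in each degree. Let $\LP_R(z)$ be the least norm of a cycle homologous to $z$ in the product of these $k$ complexes. This is the value of a finite linear program (see \eqref{e:LP}).

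\begin{theorem}\label{t:main}
There is a constant $C$, computable from $k$, $n$, $s$, and $\delta$, such that for all $\Gamma$ and $z$ as in Assumption~A and each integer $R\geq\max\{d_0,2\}$,
\begin{equation*}
\norm{[z]}_1\leq\LP_R(z)\leq\norm{[z]}_1+C\,d_0\,\norm{z}\,\frac{\log R}{R}.
\end{equation*}
\end{theorem}

Passing between the chains on a product and the tensor product of the chains on its factors changes norms by a constant factor. To avoid this loss, we compare the complexes through maps that respect each face map separately. Such maps can be multiplied without increasing their norms.

For the first inequality, we turn a ranked tree into a configuration in the group by inserting a long random walk along each edge. A long random walk absorbs any fixed word placed at a random position in it, so it forgets the branch points that disappear in a face. This is in the spirit of the use of double ergodicity in bounded cohomology by Burger and Monod \cite{BM02} and Kaimanovich \cite{Ka03}. The lengths of the walks are averaged with invariant means. These means need not commute, and the ranking says in which order to apply them.

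For the second inequality, we cut a simplex at sparse random markers and keep the pieces that contain its branch points. This respects faces only up to a small error. An approximate chain map is not enough, because we have no bound on the size of the chains that join two homologous cycles. We therefore correct it to an exact chain map. One ingredient is an averaged system of paths, modeled on Mineyev's straightening \cite{Mi01}. The other is a contraction of the trees that have inner edges, with norm independent of $R$. The ranking is used again in this contraction.

\medskip
\noindent\textbf{Structure of the paper.}
\smallskip

Section~\ref{sec:seminorm} collects facts about the $\ell^1$-seminorm, and Section~\ref{sec:hyp} collects facts about hyperbolic groups. Section~\ref{sec:main} contains the main argument. We define ranked trees in Subsection~\ref{ss:trees} and prove the first inequality of Theorem~\ref{t:main} in Subsection~\ref{ss:splice}. The markers are studied in Subsection~\ref{ss:markers} and the chain map is built in Subsection~\ref{ss:chain}. Theorems~\ref{t:main} and~\ref{t:groups} follow in Subsection~\ref{ss:proofs}. In Section~\ref{sec:app}, we deduce Theorems~\ref{t:manifolds} and~\ref{t:symmetric}.

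\section{Preliminaries on simplicial volume}\label{sec:seminorm}

\subsection{Notations}

We write $\N=\{1,2,\dots\}$ and $[q]=\{0,\dots,q\}$. Chains have real coefficients. The symbol $\norm{\cdot}$ denotes the $\ell^1$-norm of a chain or a signed measure, and also the corresponding operator norm. A \emph{mean} on a set is a positive linear functional on its bounded functions that sends the constant function $1$ to $1$.

\subsection{Symmetric sets and their chains}

A \emph{symmetric set} $X$ is a contravariant functor from non-empty finite sets to sets. Thus each map $u\colon J\to I$ induces a map $u^*\colon X(I)\to X(J)$. The order-preserving maps make the sets $X([q])$ into a simplicial set, with face maps $d_i$. Let $C_q(X)$ be the vector space with basis $X([q])$, and let $\partial=\sum(-1)^id_i$. The \emph{$\ell^1$-seminorm} $\norm{\alpha}_1$ of a homology class $\alpha$ is the infimum of the norms of the cycles representing it.

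For a group $\Gamma$, put $\sE\Gamma(I)=\Gamma^I$ and $\sB\Gamma(I)=\Gamma\backslash\Gamma^I$, where $\Gamma$ acts by left multiplication. Then $C_*(\sB\Gamma)$ is the \emph{bar complex}, whose homology is $H_*(\Gamma;\R)$. Note that $\sB(\Gamma_1\times\dots\times\Gamma_k)=\sB\Gamma_1\times\dots\times\sB\Gamma_k$.

The \emph{alternation} on $C_q(X)$ is $\Alt=\frac1{(q+1)!}\sum_u\sgn(u)\,u^*$, where $u$ runs over the permutations of $[q]$. It is an idempotent chain map of norm at most $1$, and it kills each simplex that is fixed by a transposition. Chains in its image are called \emph{alternating}. In $C_q(\sE\Gamma)$, we write $[x_0,\dots,x_q]=\Alt(x_0,\dots,x_q)$. A map $g$ defined on vertices gives the prism operator
\begin{equation}\label{e:prism}
\Prism_g(x_0,\dots,x_q)=\sum_{i=0}^q(-1)^i(x_0,\dots,x_i,gx_i,\dots,gx_q),\qquad
g_*-\id=\partial\Prism_g+\Prism_g\partial .
\end{equation}

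\begin{lemma}\label{l:models}
\quad
\begin{enumerate}
\item[(i)] There are operators $F\colon C_q(X)\to C_{q+1}(X)$ with $\id-\Alt=\partial F+F\partial$. In each degree, $F$ is a finite linear combination of maps $u^*$.
\item[(ii)] For $X=X^1\times\dots\times X^k$, there are chain maps $\AW\colon C_*(X)\to\bigotimes_jC_*(X^j)$ and $\nabla\colon\bigotimes_jC_*(X^j)\to C_*(X)$, and operators $D\colon C_q(X)\to C_{q+1}(X)$, with $\id-\nabla\AW=\partial D+D\partial$. In each (multi)degree, each of them is a finite linear combination of maps
\begin{equation}\label{e:elementary}
(\sigma_1,\dots,\sigma_k)\mapsto(u_1^*\sigma_1,\dots,u_k^*\sigma_k).
\end{equation}
\end{enumerate}
The coefficients in (i) and (ii) do not depend on the symmetric sets and can be computed.
\end{lemma}

Part~(ii) is the Eilenberg--Zilber theorem \cite[Section~VIII.8]{ML63}. Part~(i) follows by the same method of acyclic models, since the symmetric sets $I\mapsto[q]^I$ are acyclic. In both parts, the coefficients are found by solving finite systems of rational linear equations.

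\subsection{Simplicial volume}

We use the following results of Gromov and Thurston; see \cite{Gr82,Th79} and \cite{Fr17}.

\begin{prop}\label{p:classical}
Let $M$ and $M'$ be oriented closed connected $n$-manifolds.
\begin{enumerate}
\item[(i)] If $M'$ is an $a$-sheeted cover of $M$, then $\norm{M'}=a\norm{M}$.
\item[(ii)] If $\pi_1(M)\to\Gamma$ is surjective with amenable kernel, then $\norm{M}$ is the $\ell^1$-seminorm of the image of $[M]$ in $H_n(\Gamma;\R)$.
\item[(iii)] If $M$ and $M'$ are Riemannian with isometric universal covers, then $\norm{M}/\vol(M)=\norm{M'}/\vol(M')$.
\end{enumerate}
\end{prop}

\section{Preliminaries on hyperbolic groups}\label{sec:hyp}

Throughout this section, $\Gamma$ is a group with at most $s$ generators and word metric $d$. Put $(x|y)_m=\frac12(d(x,m)+d(m,y)-d(x,y))$. We assume that, for some $\delta\in\N$,
\begin{equation}\label{e:hyp}
(x|y)_m\geq\min\{(x|w)_m,(w|y)_m\}-\delta\qquad\text{for all }x,y,w,m\in\Gamma.
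\end{equation}
We also fix an integer $N\geq3$.

\subsection{Hulls and approximating trees}

The \emph{hull} of a finite set $A\subseteq\Gamma$ is the finite set
\begin{equation*}
Y(A)=\{m\in\Gamma:(x|y)_m\leq5\delta\text{ for some }x,y\in A\}.
\end{equation*}
It contains $A$, increases with $A$, and is equivariant under left multiplication.

\begin{lemma}\label{l:near}
Suppose that $(x|y)_u\leq3\delta$ and $(x|y)_v\leq3\delta$. Then
\begin{enumerate}
\item[(i)] $d(x,u)\leq d(x,y)+6\delta$ and $d(u,v)\leq\abs{d(x,u)-d(x,v)}+8\delta$;
\item[(ii)] every vertex $w$ of a geodesic from $u$ to $v$ lies in $Y(\{x,y\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(y,u)\leq d(x,y)-d(x,u)+6\delta$, and likewise for $v$. This gives the first inequality in (i). For the second, substitute these bounds in
\begin{equation*}
d(u,v)+d(x,y)\leq\max\{d(x,u)+d(y,v),\,d(x,v)+d(y,u)\}+2\delta,
\end{equation*}
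which is equivalent to \eqref{e:hyp}.

For (ii), note that $(u|v)_w=0$. Applying \eqref{e:hyp} twice, we see that one of $(u|x)_w$, $(x|y)_w$, and $(y|v)_w$ is at most $2\delta$. By the triangle inequality, $(x|y)_w\leq(u|x)_w+(x|y)_u$ and $(x|y)_w\leq(y|v)_w+(x|y)_v$. Hence $(x|y)_w\leq5\delta$.
\end{proof}

Each point of $Y(A)$ lies within a universal multiple of $\delta$ of a union of geodesics from one point of $A$ to the others. Gromov's tree approximation theorem \cite[Chapter~2, Theorem~12]{GH90}, applied to this union, gives the following statement.

\begin{prop}\label{p:tree}
There is an integer $K\geq\delta$, computable from $\delta$ and $N$, with the following property. For each non-empty $A\subseteq\Gamma$ with $\abs{A}\leq N$, there are a finite metric tree $W_A$ and a map $f\colon Y(A)\to W_A$ such that $W_A$ is the convex hull of $f(A)$ and
\begin{equation*}
\abs{d(fu,fv)-d(u,v)}\leq K\qquad\text{for all }u,v\in Y(A).
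\end{equation*}
\end{prop}

In particular, $f$ changes the products $(x|y)_m$ by at most $2K$. The next lemma fills cycles inside a hull at a cost that does not depend on their scale.

\begin{lemma}\label{l:fill}
Let $\abs{A}\leq N$, $q\geq1$, and $\lambda\geq K$. Let $\zeta\in C_q(\sE\Gamma)$ be an alternating cycle whose simplices have vertices in $Y(A)$ and diameter at most $\lambda$. Then $\zeta=\partial\eta$ for an alternating chain $\eta$ with $\norm{\eta}\leq(q+1)\norm{\zeta}$ whose simplices have vertices in $Y(A)$ and diameter at most $27\lambda$.
\end{lemma}

\begin{proof}
Choose a root in $W_A$. Say that a point has level $i$ if its height above the root lies in $[3i\lambda,3(i+1)\lambda)$. Let the points of level $0$ form one class. For $i\geq1$, divide the points of level $i$ into classes according to their ancestor at height $3(i-1)\lambda$. Each class has diameter at most $12\lambda$. Join each class of level $i+1$ to the class that contains its ancestor at height $3i\lambda$. This makes the set of classes into a tree. Two points at distance less than $3\lambda$ lie in equal or adjacent classes. Since $\lambda+K<3\lambda$, the image of a simplex of $\zeta$ meets either one class or two adjacent classes.

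Choose a point in each non-empty preimage of a class, and let $g\colon Y(A)\to Y(A)$ send each preimage to its chosen point. Then $g$ moves points by at most $13\lambda$. The alternating cycle $g_*\zeta$ vanishes. Indeed, for $q\geq2$ all its simplices have repeated vertices, and for $q=1$ it is a cycle in a forest. By \eqref{e:prism}, we can take $\eta=-\Alt\Prism_g\zeta$.
\end{proof}

\subsection{Weights along geodesics}

\begin{lemma}\label{l:theta}
There are numbers $\theta_m(x,y)=\theta_m(y,x)\in[0,1]$, for $m,x,y\in\Gamma$, that are invariant under simultaneous left multiplication and satisfy the following:
\begin{enumerate}
\item[(i)] if $\theta_m(x,y)>0$, then $x\neq y$ and $(x|y)_m<3\delta$;
\item[(ii)] if $x\neq y$ and $(x|y)_m=0$, then $\theta_m(x,y)\geq1/8$;
\item[(iii)] $\abs{\theta_m(x,y)-\theta_m(x',y)}\leq2^{-(x|x')_m/\delta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_m(x,y)=2^{-(x|y)_m/\delta}$ for $x\neq y$, and $\kappa_m(x,x)=0$. By \eqref{e:hyp}, we have $\kappa_m(x,y)\leq2\max\{\kappa_m(x,w),\kappa_m(w,y)\}$. Let $\rho_m(x,y)$ be the infimum of $\sum\kappa_m(x_i,x_{i+1})$ over all finite sequences from $x$ to $y$. By Frink's lemma \cite{Fr37,Sc06}, $\rho_m$ is a metric with $\kappa_m/4\leq\rho_m\leq\kappa_m$. Take $\theta_m=\max\{\rho_m-1/8,\,0\}$.
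\end{proof}

\section{Finite approximation of the seminorm}\label{sec:main}

We now construct the linear programs $\LP_R$ and prove Theorem~\ref{t:main}. Subsections~\ref{ss:trees} and~\ref{ss:splice} apply to all finitely generated groups. Hyperbolicity enters in Subsection~\ref{ss:markers}.

\subsection{Ranked trees}\label{ss:trees}

In a finite tree, we call the vertices of degree at most one \emph{leaves} and the other vertices \emph{nodes}. An edge is \emph{inner} if both its ends are nodes, and is a \emph{leg} otherwise. Let $E_v$ be the set of edges at a vertex $v$.

\begin{definition}\label{d:tree}
A \emph{ranked $\Gamma$-tree over $I$} consists of
\begin{enumerate}
\item[(i)] a finite tree with no vertex of degree two;
\item[(ii)] a surjection from $I$ onto its leaves, called the \emph{indexing};
\item[(iii)] a \emph{label} in $\sB\Gamma(E_v)$ at each node $v$;
\item[(iv)] a linear order on the inner edges, called the \emph{ranking}.
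\end{enumerate}
Its \emph{size} is the largest diameter of a label, or $0$ if there is no node. We denote by $\sT\Gamma(I)$ the set of isomorphism classes of ranked $\Gamma$-trees over $I$, and by $\sT_R\Gamma(I)$ the finite subset of those of size at most $R$.
\end{definition}

For $u\colon J\to I$ and $\tau\in\sT\Gamma(I)$, define $u^*\tau$ as follows. Take the subtree spanned by the leaves indexed by $u(J)$, and restrict the labels. Then suppress the vertices of degree two and discard their labels. Each new inner edge is a union of old inner edges, and we rank it by the highest of them. This construction is functorial. So $\sT\Gamma$ and $\sT_R\Gamma$ are symmetric sets.

There is a natural map $\iota\colon\sB\Gamma\to\sT\Gamma$. It sends a tuple with at least three distinct values to the star that has one leaf for each value and is labeled by these values. Tuples with two values go to an edge, and tuples with one value go to a point.

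For a product $\Gamma$ as in Assumption~A, put $\mathbf{T}_R=\sT_R\Gamma_1\times\dots\times\sT_R\Gamma_k$ and $\mathbf{T}=\sT\Gamma_1\times\dots\times\sT\Gamma_k$. We also write $\iota\colon\sB\Gamma\to\mathbf{T}$ for the product of the maps above. For $R\geq d_0$, define
\begin{equation}\label{e:LP}
\LP_R(z)=\min\{\norm{\iota z+\partial w}:w\in C_{n+1}(\mathbf{T}_R)\}.
\end{equation}
This quantity is non-increasing in $R$ and is at most $\norm{z}$.

We return to a single group $\Gamma$. Define a linear map $r$ on $C_q(\sT_R\Gamma)$ by setting $r\tau=\Alt\tau$ if $\tau$ has no inner edge, and $r\tau=0$ otherwise.

\begin{prop}\label{p:contract}
There are operators $h\colon C_q(\sT_R\Gamma)\to C_{q+1}(\sT_R\Gamma)$ with $\id-r=\partial h+h\partial$, whose norms are bounded by a computable function of $q$ alone.
\end{prop}

\begin{proof}
Suppose that $\tau$ has a bijective indexing and at least one inner edge. Let $e$ be its highest inner edge. Subdivide $e$ by a new node with the constant label, and attach a new leaf to this node. Give the new leaf the index $0$, and increase the other indices by one. Rank the two halves of $e$ above all other inner edges. There are two ways of ordering the halves, which give trees $\tau'$ and $\tau''$. Put $H\tau=\frac12\Alt(\tau'+\tau'')$. For all other $\tau$, put $H\tau=0$.

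We have $Hu^*=\sgn(u)H$ for each permutation $u$, so $H\Alt=H$. We claim that
\begin{equation}\label{e:H}
\Alt-r=\partial H+H\partial .
\end{equation}
By Lemma~\ref{l:models}~(i), the proposition then holds with $h=F+H$.

If the indexing of $\tau$ is not bijective, then $\Alt\tau=0$, and both sides of \eqref{e:H} vanish on $\tau$. They also vanish if $\tau$ has no inner edge, since then neither do its faces.

In the remaining case, call a pair of indices $\{i,j\}$ \emph{critical} if the leaves $i$ and $j$ are attached to the same end of $e$ and this end has degree three. Distinct critical pairs are disjoint. If $i$ belongs to no critical pair, then $e$ is contained in the highest inner edge of $d_i\tau$. Hence $\frac12\Alt d_{i+1}(\tau'+\tau'')=Hd_i\tau$.

Now let $\{i,j\}$ be critical, with $i<j$. In each of the faces $d_{i+1}$ and $d_{j+1}$ of $\tau'$ and $\tau''$, two leaves are attached to the new node. Its label is constant, so exchanging these leaves fixes the face, and $\Alt$ kills it. Moreover, $d_i\tau$ and $d_j\tau$ differ only by a cyclic permutation of $j-i$ indices. Therefore $(-1)^iHd_i\tau+(-1)^jHd_j\tau=0$.

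Finally, $d_0\tau'=d_0\tau''=\tau$. Summing over the faces gives $\partial H\tau=\Alt\tau-H\partial\tau$, which is \eqref{e:H}.
\end{proof}

\subsection{Splicing with random walks}\label{ss:splice}

The goal of this subsection is to show that adding ranked trees does not lower the seminorm.

\begin{theorem}\label{t:splice}
Let $\Gamma=\Gamma_1\times\dots\times\Gamma_k$ be a product of finitely generated groups. Then $\iota\colon\sB\Gamma\to\mathbf{T}$ preserves the $\ell^1$-seminorm of every homology class.
\end{theorem}

We prepare the proof with three lemmas. Write $\mu^\ell$ for the $\ell$-th convolution power of a measure $\mu$, and $\one_g$ for the point mass at $g$.

\begin{lemma}\label{l:absorb}
Let $\mu$ be a probability measure on a countable group, with $\mu(g)>0$. Then, for each $t\in\N$,
\begin{equation*}
\Bigl\lVert\frac1t\sum_{i=0}^{t-1}\mu^i*\one_g*\mu^{t-1-i}-\mu^t\Bigr\rVert\leq(t\mu(g))^{-1/2}.
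\end{equation*}
\end{lemma}

\begin{proof}
Take $t$ independent samples of $\mu$, and replace a uniformly chosen one by $g$. The resulting law has density $\xi/(t\mu(g))$ with respect to $\mu^{\otimes t}$, where $\xi$ counts the entries equal to $g$. Under $\mu^{\otimes t}$, this density has mean $1$ and variance at most $1/(t\mu(g))$. Apply the Cauchy--Schwarz inequality and push forward by multiplication.
\end{proof}

Fix a symmetric probability measure $\mu_j$ with full support on each $\Gamma_j$. Consider a labeled $\Gamma_j$-tree over $I$, in which we now allow nodes of degree two, and a length $\ell_e\in\N$ for each edge $e$. Choose a representative $(a_{v,e})_{e\in E_v}$ of each label, and put $a_{v,e}=1$ if $v$ is a leaf. Orient the edges, and take independent random elements $w_e$ with laws $\mu_j^{\ell_e}$. The equations
\begin{equation*}
g_{v'}\,a_{v',e}=g_v\,a_{v,e}\,w_e\qquad\text{for each edge $e$ from $v$ to $v'$}
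\end{equation*}
determine elements $g_v\in\Gamma_j$ up to simultaneous left multiplication. Their values at the leaves give a random element of $\sB\Gamma_j(I)$. Its law does not depend on the representatives or, by the symmetry of $\mu_j$, on the orientations. For a $k$-tuple $\tau=(\tau_1,\dots,\tau_k)$ of such trees, let $\nu(\tau,\ell)$ be the product of these laws. It is a probability measure on $\sB\Gamma(I)$.

\begin{lemma}\label{l:forget}
Let $V$ be a finite set containing the edges of $\tau$, and let $\mathcal{M}$ be a mean on $\N^V$ that is invariant under translation by non-negative integer vectors. Let $c$ be a bounded function on $\sB\Gamma(I)$. Then $\mathcal{M}\bigl(\ell\mapsto\int c\,\mathrm{d}\nu(\tau,\ell)\bigr)$ does not depend on the labels at nodes of degree two.
\end{lemma}

\begin{proof}
Consider such a node in $\tau_j$, with label $(1,g)$, and let $a$ and $b$ be the lengths of its two edges. The two random elements $w$ and $w'$ on these edges enter the construction only through $wgw'$. So the function being averaged has the form $\int\phi\,\mathrm{d}(\mu_j^a*\one_g*\mu_j^b)$. Here $\abs{\phi}\leq\norm{c}_\infty$, and $\phi$ depends on the other lengths but not on $a$, $b$, or $g$.

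The mean is unchanged if we replace $(a,b)$ by $(a+i,b+t-1-i)$ and average over $0\leq i<t$. By Lemma~\ref{l:absorb}, it is therefore within $\norm{c}_\infty(t\mu_j(g))^{-1/2}$ of
\begin{equation*}
\mathcal{M}\Bigl(\int\phi\,\mathrm{d}\mu_j^{a+b+t}\Bigr)=\mathcal{M}\Bigl(\int\phi\,\mathrm{d}\mu_j^{a+b}\Bigr).
\end{equation*}
Now let $t\to\infty$.
\end{proof}

Fix a non-principal ultrafilter $\omega$ on $\N$. For a finite set $V$, let $\mathbf{m}_V$ be the limit along $\omega$ of the averages over $\{1,\dots,t\}^V$. This is a translation-invariant mean on $\N^V$, symmetric in the variables. On functions of the variables in a subset $V'\subseteq V$, it agrees with $\mathbf{m}_{V'}$.

Let $\tau=(\tau_1,\dots,\tau_k)\in\mathbf{T}(I)$. If some $\tau_j$ is a single edge, subdivide it by a node with the constant label. Take one variable for each leaf and each inner edge of each $\tau_j$. The variable of a leaf is the length of its leg, and is unused if $\tau_j$ is a point. Define a translation-invariant mean $\mathcal{M}_\tau$ in these variables by the following successive averages:
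\begin{enumerate}
\item[(1)] apply $\mathbf{m}_V$, where $V$ is the set of all leaves of all the $\tau_j$;
\item[(2)] for $j=1,\dots,k$ in turn, apply $\mathbf{m}_{\{e\}}$ for each inner edge $e$ of $\tau_j$, from the highest to the lowest.
\end{enumerate}
For a bounded function $c$ on $\sB\Gamma(I)$, define a function $\Psi c$ on $\mathbf{T}(I)$ by
\begin{equation*}
(\Psi c)(\tau)=\mathcal{M}_\tau\Bigl(\ell\mapsto\int c\,\mathrm{d}\nu(\tau,\ell)\Bigr).
\end{equation*}
Then $\Psi$ is linear and $\norm{\Psi c}_\infty\leq\norm{c}_\infty$.

\begin{lemma}\label{l:natural}
For each $u\colon J\to I$ and each bounded function $c$ on $\sB\Gamma(J)$, we have $\Psi(c\circ u^*)=(\Psi c)\circ u^*$. In particular, $\Psi$ sends bounded cocycles to cocycles.
\end{lemma}

\begin{proof}
The image of $\nu(\tau,\ell)$ under $u^*$ is the law associated with the subtrees spanned by $u(J)$, before their nodes of degree two are suppressed. By Lemma~\ref{l:forget}, we may make the labels of these nodes constant. The law then becomes $\nu(u^*\tau,\ell')$, where each variable of $\ell'$ is the sum of a block of variables of $\ell$, and the blocks are disjoint. The block of a leaf consists of the variable of that leaf and those of some inner edges. The block of an inner edge consists of the variables of the old inner edges that it contains.

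In each block, $\mathcal{M}_\tau$ first averages the leaf variable or, if there is none, the variable of the highest edge. At that stage the other variables of the block are constants, and they drop out by translation invariance. Averaging a variable that does not occur has no effect. By the definition of the ranking of $u^*\tau$, the remaining averages are exactly those of $\mathcal{M}_{u^*\tau}$, in the same order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:splice}]
Let $z\in C_n(\sB\Gamma)$ be a cycle. Clearly $\norm{[\iota z]}_1\leq\norm{[z]}_1$. By the Hahn--Banach theorem, there is an $n$-cocycle $c$ on $\sB\Gamma$ with $\norm{c}_\infty\leq1$ and $c(z)=\norm{[z]}_1$. By Lemma~\ref{l:natural}, $\Psi c$ is a cocycle on $\mathbf{T}$ of norm at most $1$. So it suffices to show that $(\Psi c)(\iota z)=c(z)$.

Given a tuple $\sigma$ in $\Gamma$, let $V$ be the set of pairs $(j,y)$ such that $y$ is the $j$-th coordinate of an entry of $\sigma$. For $\ell\in\N^V$, take independent elements $w_{j,y}$ with laws $\mu_j^{\ell(j,y)}$. Define a random map $g$ on the entries of $\sigma$ by $g(y_1,\dots,y_k)=(y_1w_{1,y_1},\dots,y_kw_{k,y_k})$. If $\sigma$ has degree $n$, then
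\begin{equation*}
(\Psi c)(\iota\sigma)=\mathbf{m}_V\,\EE\,c(g_*\sigma).
\end{equation*}
This is the definition of $\Psi$, except that Lemma~\ref{l:forget} is needed for the coordinates in which $\sigma$ takes exactly two values. If $\sigma$ has degree $n-1$, put $b(\sigma)=\mathbf{m}_V\,\EE\,c(\Prism_g\sigma)$. This is a $\Gamma$-invariant function of $\sigma$, and it does not change if $V$ is enlarged. Since $c$ is a cocycle, \eqref{e:prism} gives $(\Psi c)\circ\iota-c=b\circ\partial$. Evaluating on $z$ completes the proof.
\end{proof}

\subsection{Random markers}\label{ss:markers}

In this subsection and the next, $\Gamma$, $s$, $\delta$, $N$, and $K$ are as in Section~\ref{sec:hyp}. The letters $C$ and $c$ denote positive constants, computable from $s$, $\delta$, and $N$, that may change from line to line. Put $L=20K$, and let $p>0$ satisfy
\begin{equation}\label{e:p}
p\,(2s+1)^L\leq1/2 .
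\end{equation}

Take independent random variables $U_m$ and $U'_m$, for $m\in\Gamma$, uniformly distributed in $[0,1]$. We call $m$ a \emph{marker} of the pair $(x,y)$ if
\begin{equation*}
U_m<p\,\theta_m(x,y)\qquad\text{and}\qquad U_{m'}\geq p\ \text{ whenever }0<d(m,m')\leq L.
\end{equation*}
Distinct markers, even of different pairs, are more than $L$ apart. By Lemmas~\ref{l:theta}~(i) and~\ref{l:near}~(i), the distances from $x$ to two distinct markers of $(x,y)$ differ by more than $12K$. We list the markers of $(x,y)$ in order of increasing distance from $x$, and call this list the \emph{marker sequence} of $(x,y)$.

\begin{definition}
A non-empty finite set $A\subseteq\Gamma$ is \emph{regular} if there are a tree $\fT$ and a map from $A$ to its vertices such that
\begin{enumerate}
\item[(i)] the edges of $\fT$ are identified with the markers of pairs in $A$;
\item[(ii)] for all $x,y\in A$, the edge path from the vertex of $x$ to the vertex of $y$ is the marker sequence of $(x,y)$.
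\end{enumerate}
\end{definition}

The tree $\fT$ and the map are unique. Indeed, for a fixed $x\in A$, the vertices of $\fT$ correspond to the initial segments of the marker sequences of the pairs $(x,y)$. Each non-empty subset of a regular set is regular, and its tree is the subtree that it spans.

Let $\sigma$ be a tuple whose set of values $A$ is regular. For each $x\in A$, attach a new leaf to the vertex of $x$ by a pendant edge. Every edge now has a \emph{position} in $\Gamma$: this is $x$ for the pendant edge of $x$, and the marker itself for the other edges. Label each vertex by the positions of its edges. Take the subtree spanned by the new leaves, suppress the vertices of degree two, and rank each inner edge by the largest value of $U'_m$ on it. Almost surely, this defines a ranked tree $\tau(\sigma)$. By construction,
\begin{equation}\label{e:tau}
\tau(u^*\sigma)=u^*\tau(\sigma)\qquad\text{for every }u.
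\end{equation}

To show that regularity is likely, fix $A$ with $\abs{A}\leq N$, and take $f\colon Y(A)\to W_A$ from Proposition~\ref{p:tree}. Let $Z$ consist of $f(A)$ and the branch points of $W_A$, so that $\abs{Z}\leq2N$. For $m\in Y(A)$, put $t(m)=d(fm,Z)$. If $t(m)>0$, then $fm$ divides $A$ into two non-empty sides.

Let $\theta_m^+$ be the maximum of $\theta_m$ over all pairs in $A$. If $t(m)\geq10K$, let $\theta_m^-$ be its minimum over the pairs on opposite sides of $fm$. Otherwise, let $\theta_m^-=0$. A marker $m$ of a pair in $A$ is \emph{clean} if $U_m<p\theta_m^-$. If it is not clean, then the event
\begin{equation*}
\cD_m=\{p\theta_m^-\leq U_m<p\theta_m^+\}
\end{equation*}
occurs. We call the images of clean markers \emph{cuts}. For $b\in W_A$, let $\Delta(b)$ be the largest length of a segment that contains $b$ and has no cut in its interior. Put $\Delta=\max_{b\in Z}\Delta(b)$.

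\begin{lemma}\label{l:clean}
With this notation, the following statements hold.
\begin{enumerate}
\item[(i)] If all markers that are not clean are deleted from the marker sequences, then $A$ becomes regular, and its ranked tree has size at most $2\Delta+K$.
\item[(ii)] $\sum_{m\in Y(A)}\PP(\cD_m)\leq Cp$.
\item[(iii)] $\PP(\Delta(b)>\lambda\mid U_{m_0})\leq Ce^{-cp\lambda}$ for all $b\in W_A$, $m_0\in\Gamma$, and $\lambda\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $t(m)\geq10K$. If $x,x'\in A$ are on the same side of $fm$, then $(x|x')_m\geq t(m)-2K>3\delta$. By Lemma~\ref{l:theta}, it follows that $\theta_m(x,x')=0$ for all such pairs, and that
\begin{equation}\label{e:osc}
\theta_m^+-\theta_m^-\leq2\cdot2^{-(t(m)-2K)/\delta}.
\end{equation}

(i) By the above, a clean marker $m$ is a marker of $(x,y)$ if and only if $fm\in[fx,fy]$. Distinct clean markers give distinct cuts. Their order in a marker sequence agrees with their order along $[fx,fy]$, because their distances from $x$ differ by more than $12K$. So we can take the tree whose edges are the cuts and whose vertices are the components of the complement of the cuts.

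A component that misses $Z$ gives a vertex of degree two, which is suppressed. If a component contains $b\in Z$, then the positions of the edges at its vertex are mapped by $f$ into its closure, hence to within $\Delta(b)$ of $b$. This gives the bound on the size.

(ii) For each integer $i\geq0$, the points of $W_A$ whose distance from $Z$ lies in $[i,i+1)$ are covered by $C$ segments of length at most $1$. The preimage of each segment has diameter at most $K+1$. So at most $C$ points $m$ satisfy $i\leq t(m)<i+1$. By \eqref{e:osc} and the trivial bound $\PP(\cD_m)\leq p$, we have $\PP(\cD_m)\leq Cp\,2^{-t(m)/\delta}$ for all $m$. Summing over $i$ proves (ii).

(iii) A segment of length greater than $\lambda$ containing $b$ includes one of the at most $N$ segments of length $\lambda/2$ that start at $b$. Each of these includes a segment $J$ of length at least $c\lambda$ whose interior misses $Z$. It suffices to bound the conditional probability that the interior of $J$ contains no cut.

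Choose $x,y\in A$ with $J\subseteq[fx,fy]$, and a geodesic from $x$ to $y$ in $\Gamma$. Let $b'\in J$ be at least $20K$ from the ends of $J$. Let $m$ be the vertex of the geodesic with $d(x,m)=\lfloor d(fx,b')\rfloor$. Then $fm$ is within $2K$ of $[fx,fy]$, and hence within $6K$ of $b'$. So $fm$ lies in the interior of $J$, and $t(m)\geq14K$. By Lemma~\ref{l:theta}~(ii) and \eqref{e:osc}, we have $\theta_m^-\geq1/16$. By \eqref{e:p}, $m$ is a clean marker with probability at least $p/32$. This event depends only on the variables in the $L$-ball around $m$.

Take points $b'$ spaced $3L$ apart. We obtain at least $c\lambda-C$ points $m$ with disjoint $L$-balls. The corresponding events are independent, and at most one of them involves $U_{m_0}$. This proves (iii).
\end{proof}

We now choose $p$ in terms of a large integer $R$, namely
\begin{equation*}
p=C_0\,\frac{\log R}{R}.
\end{equation*}
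Here $C_0\geq1$ is so large that $e^{-cpR/4}\leq1/R$ for the constant $c$ of Lemma~\ref{l:clean}~(iii). We take $R\geq4K$ so large that \eqref{e:p} holds. Note that $pR\geq1$. We call $A$ \emph{good} if it is regular and its ranked tree has size at most $R$. Non-empty subsets of good sets are good.

\begin{lemma}\label{l:bad}
Let $\cB$ be the union of the events $\cD_m$ and the event $\{2\Delta+K>R\}$. Outside $\cB$, all markers of pairs in $A$ are clean and $A$ is good. Moreover, for any deterministic points $b_m\in W_A$,
\begin{equation*}
\EE\bigl[(1+\Delta/R)\one_{\cB}\bigr]\leq Cp
\qquad\text{and}\qquad
\sum_{m\in Y(A)}\EE\bigl[(1+\Delta(b_m)/R)\one_{\cD_m}\bigr]\leq Cp.
\end{equation*}
In particular, $A$ is good with probability at least $1-Cp$.
\end{lemma}

\begin{proof}
The first assertion follows from Lemma~\ref{l:clean}~(i). The event $\cD_m$ depends only on $U_m$, and Lemma~\ref{l:clean}~(iii) gives $\EE[\Delta(b)\mid U_m]\leq C/p\leq CR$ for each $b$. Together with Lemma~\ref{l:clean}~(ii), this gives the second inequality. It also bounds the contribution of the events $\cD_m$ to the first. Finally, $2\Delta+K>R$ implies that $\Delta>R/4$. By Lemma~\ref{l:clean}~(iii), this event contributes at most $Ce^{-cpR/4}\leq C/R\leq Cp$.
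\end{proof}

\subsection{An exact chain map}\label{ss:chain}

The next theorem contains all that we need to know about a single hyperbolic factor.

\begin{theorem}\label{t:cut}
Let $R\geq C$ be an integer, and put $R'=27^NR$. There are linear maps $\pi,\pi'\colon C_q(\sB\Gamma)\to C_q(\sT_{R'}\Gamma)$, for $0\leq q<N$, with the following properties:
\begin{enumerate}
\item[(i)] $\norm{\pi}\leq1$, and $\norm{u^*\pi-\pi u^*}\leq Cp$ for each $u\colon[q']\to[q]$ with $q,q'<N$;
\item[(ii)] $\norm{\pi\sigma-\iota\sigma}\leq Cd_0p$ if $\sigma$ has diameter at most $d_0$ and $1\leq d_0\leq R$;
\item[(iii)] $\partial\pi'=\pi'\partial$ and $\norm{\pi'-\pi}\leq Cp$.
\end{enumerate}
\end{theorem}

For a tuple $\sigma$ with set of values $A$, we put
\begin{equation}\label{e:pi}
\pi\sigma=\EE\bigl[\one_{\{A\text{ is good}\}}\,\tau(\sigma)\bigr]\in C_q(\sT_R\Gamma).
\end{equation}
The law of the random variables is invariant under $\Gamma$, so $\pi$ descends to $C_q(\sB\Gamma)$. By Proposition~\ref{p:contract}, the main task is to approximate $r\pi$ by a chain map. We first lift $r\pi$ to $\sE\Gamma$.

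If $(m_1,\dots,m_a)$ is the marker sequence of $(x,y)$, put
\begin{equation*}
\gamma(x,y)=[x,m_1]+[m_1,m_2]+\dots+[m_a,y],
\end{equation*}
which means $[x,y]$ when $a=0$. Suppose that $A$ is regular. For a vertex $v$ of $\fT$ and $x\in A$, let $g_v(x)$ be the position of the first edge on the path from $v$ to the new leaf of $x$. For $q\geq1$ and $x_0,\dots,x_q\in A$, put
\begin{equation*}
G(x_0,\dots,x_q)=\sum_v\,[g_v(x_0),\dots,g_v(x_q)].
\end{equation*}
A vertex outside the subtree spanned by the $x_i$ contributes zero. So this chain does not depend on the regular set $A$ containing the $x_i$. We have $G(x,y)=\gamma(x,y)$. Since each $g_v$ is a map on vertices, we also have $\partial G=G\partial$ in degrees $q\geq2$.

Let $\sigma=(x_0,\dots,x_q)$ with $q\geq2$. A vertex $v$ can contribute to $G\sigma$ only if the $x_i$ lie in pairwise different directions from $v$. There is at most one such vertex. It exists exactly when $\tau(\sigma)$ is a star with bijective indexing, and the label of the star is then $(g_v(x_i))_i$. Hence $\norm{G\sigma}\leq1$ and $\iota G\sigma=r\tau(\sigma)$; if two entries of the label coincide, both sides are zero. Here and below, we apply $\iota$ to chains of $\sE\Gamma$ by first projecting them to $\sB\Gamma$. Thus the equivariant maps
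\begin{equation}\label{e:Q}
Q_q\sigma=\EE\bigl[\one_{\{A\text{ is good}\}}\,G\sigma\bigr]\qquad\text{satisfy}\qquad\iota Q_q=r\pi\quad\text{for }2\leq q<N,
\end{equation}
where $A$ is again the set of values of $\sigma$.

In degree one, we must subdivide long edges. For each ordered pair $(u,v)$, choose equivariantly a geodesic from $u$ to $v$ and points $u=u_0,\dots,u_a=v$ on it, with $a=\lceil d(u,v)/R\rceil$ and $d(u_i,u_{i+1})\leq R$. This is possible because $\Gamma$ acts freely on ordered pairs. Put $S(u,v)=\sum[u_i,u_{i+1}]$, and extend $S$ linearly. Then $\partial S=\partial$ and $\norm{S[u,v]}\leq1+d(u,v)/R$. Moreover, $S[u,v]=[u,v]$ if $d(u,v)\leq R$. Define
\begin{equation*}
P_0=\id\qquad\text{and}\qquad P_1(x,y)=\EE\,S\gamma(x,y).
\end{equation*}
Then $\partial P_1=P_0\partial$. The chains $P_1\sigma$ and $Q_q\sigma$ are alternating, and their simplices have diameter at most $R$. By Lemmas~\ref{l:theta}~(i) and~\ref{l:near}~(ii), their vertices lie in $Y(A)$.

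\begin{lemma}\label{l:almost}
We have $\norm{P_1\partial-\partial Q_2}\leq Cp$, and $\norm{Q_{q-1}\partial-\partial Q_q}\leq Cp$ for $3\leq q<N$.
\end{lemma}

\begin{proof}
Let $\sigma$ have degree $q$ and set of values $A$. For $q\geq3$, the random chains whose expectations are $Q_{q-1}\partial\sigma$ and $\partial Q_q\sigma$ have norm at most $q+1$. They agree when $A$ is good. So the second estimate follows from Lemma~\ref{l:bad}.

Let $q=2$. Define $\gamma^\circ$ and $G^\circ$ in the same way as $\gamma$ and $G$, using only the clean markers of $A$. By Lemma~\ref{l:clean}~(i), we always have $\gamma^\circ\partial\sigma=\partial G^\circ\sigma$, and $G^\circ\sigma$ is either zero or one alternating triangle of diameter at most $2\Delta+K$. Outside $\cB$, we therefore have $S\gamma^\circ\partial\sigma=\partial G\sigma$. It follows that
\begin{equation}\label{e:first}
\bigl\lVert S\gamma^\circ\partial\sigma-\one_{\{A\text{ is good}\}}\,\partial G\sigma\bigr\rVert\leq C(1+\Delta/R)\one_{\cB}.
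\end{equation}

Next, fix $x,y\in A$. For $m\in Y(A)$, let $b_m$ be the point of $[fx,fy]$ at distance $\min\{d(x,m),d(fx,fy)\}$ from $fx$. Consider the sequence formed by $x$, the clean markers of $(x,y)$, and $y$. Let $u$ and $v$ be consecutive terms. Suppose that $a\geq1$ markers of $(x,y)$ that are not clean come between them, and let $m$ be any one of these.

The distances from $x$ to distinct markers differ by more than $12K$, so $b_m\in[fu,fv]$. This segment has no cut in its interior. Hence $d(u,v)\leq\Delta(b_m)+K$. The part of $\gamma(x,y)-\gamma^\circ(x,y)$ between $u$ and $v$ consists of $a+2\leq3a$ edges. By Lemma~\ref{l:near}~(i), each of them has length at most $d(u,v)+20\delta$. Consequently,
\begin{equation}\label{e:second}
\norm{S\gamma(x,y)-S\gamma^\circ(x,y)}\leq C\sum_{m\in Y(A)}(1+\Delta(b_m)/R)\one_{\cD_m}.
\end{equation}
Take expectations in \eqref{e:first} and \eqref{e:second}, and apply Lemma~\ref{l:bad}.
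\end{proof}

\begin{lemma}\label{l:exact}
The maps $P_0$ and $P_1$ extend to an equivariant chain map $P_q\colon C_q(\sE\Gamma)\to C_q(\sE\Gamma)$, for $0\leq q<N$, such that $\norm{P_q-Q_q}\leq Cp$ for $q\geq2$ and the simplices of each $P_q\sigma$ have diameter at most $27^qR$.
\end{lemma}

\begin{proof}
We argue by induction, and require in addition that $P_q\sigma$ be alternating with vertices in $Y(A)$. Let $q\geq2$, and take one tuple $\sigma$ from each $\Gamma$-orbit. The chain $\zeta=P_{q-1}\partial\sigma-\partial Q_q\sigma$ is an alternating cycle. Its simplices have vertices in $Y(A)$ and diameter at most $27^{q-1}R$. By Lemma~\ref{l:almost} and the induction hypothesis, $\norm{\zeta}\leq Cp$. Put $P_q\sigma=Q_q\sigma+\eta$, where $\eta$ is the filling of $\zeta$ given by Lemma~\ref{l:fill}. Since $\Gamma$ acts freely on tuples, we can extend $P_q$ equivariantly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
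Define $\pi$ by \eqref{e:pi}. Clearly $\norm{\pi}\leq1$. By \eqref{e:tau}, the norm of $u^*\pi\sigma-\pi u^*\sigma$ is at most the probability that $A$ is not good. So (i) follows from Lemma~\ref{l:bad}.

In the setting of (ii), the tree $W_A$ has total length at most $Cd_0$, so $\abs{Y(A)}\leq Cd_0$. With probability at least $1-Cd_0p$, no pair in $A$ has a marker. In that event, $A$ is good and $\tau(\sigma)=\iota\sigma$. This proves (ii).

For (iii), take $h$ from Proposition~\ref{p:contract}, and put
\begin{equation*}
\pi'=\iota P+\partial h\pi+h\pi\partial .
\end{equation*}
This is a chain map with values in $C_*(\sT_{R'}\Gamma)$. Since $\pi=r\pi+\partial h\pi+h\partial\pi$, we have
\begin{equation*}
\pi'-\pi=(\iota P-r\pi)+h(\pi\partial-\partial\pi).
\end{equation*}
The second term has norm at most $Cp$ by (i). In degrees $q\geq2$, so does the first, by \eqref{e:Q} and Lemma~\ref{l:exact}. In degree zero, the first term vanishes because $\sT\Gamma([0])$ is a point and singletons are always good. In degree one, it vanishes because it takes alternating values and both elements of $\sT\Gamma([1])$ are fixed by the transposition.
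\end{proof}

\subsection{Proofs of Theorems~\ref{t:main} and~\ref{t:groups}}\label{ss:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Since $\mathbf{T}_R\subseteq\mathbf{T}$, Theorem~\ref{t:splice} gives $\LP_R(z)\geq\norm{[z]}_1$.

For the other inequality, let $N=n+3$, and allow the constants to depend on $k$. Let $R\geq d_0$ be large enough for Theorem~\ref{t:cut}, and let $\pi_j$ and $\pi_j'$ be the maps that it gives for $\Gamma_j$. Put $\boldsymbol{\pi}=\pi_1\otimes\dots\otimes\pi_k$. We regard it both as a map between tensor products of chain complexes and as a map $C_q(\sB\Gamma)\to C_q(\mathbf{T}_{R'})$. In both cases, $\norm{\boldsymbol{\pi}}\leq1$. By Theorem~\ref{t:cut}~(i), it commutes with each map of the form \eqref{e:elementary} up to an error of norm at most $Cp$.

In degrees at most $n+1$, define
\begin{equation*}
\Pi=\nabla\,(\pi_1'\otimes\dots\otimes\pi_k')\,\AW+\partial\boldsymbol{\pi}D+\boldsymbol{\pi}D\partial .
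\end{equation*}
This map commutes with $\partial$. By Lemma~\ref{l:models}~(ii), $\boldsymbol{\pi}=\boldsymbol{\pi}\nabla\AW+\boldsymbol{\pi}\partial D+\boldsymbol{\pi}D\partial$. Therefore
\begin{equation*}
\Pi-\boldsymbol{\pi}=\nabla(\pi_1'\otimes\dots\otimes\pi_k'-\boldsymbol{\pi})\AW+(\nabla\boldsymbol{\pi}-\boldsymbol{\pi}\nabla)\AW+(\partial\boldsymbol{\pi}-\boldsymbol{\pi}\partial)D.
\end{equation*}
Each of the three terms has norm at most $Cp$. Hence $\norm{\Pi}\leq1+Cp$. By Theorem~\ref{t:cut}~(ii), we also have $\norm{\Pi z-\iota z}\leq Cd_0p\norm{z}$.

Let $z'=z+\partial w$ be any cycle homologous to $z$. Then $\iota z+\partial\Pi w=\Pi z'+(\iota z-\Pi z)$, so
\begin{equation*}
\LP_{R'}(z)\leq(1+Cp)\norm{z'}+Cd_0p\norm{z}.
\end{equation*}
Taking the infimum over $z'$ gives $\LP_{R'}(z)\leq\norm{[z]}_1+Cd_0p\norm{z}$.

Recall that $R'=27^NR$ and $p=C_0\log R/R$. Since $\LP_R(z)$ is non-increasing, this proves the stated inequality for all scales $R\geq C_1d_0$, with a computable constant $C_1$. For $\max\{d_0,2\}\leq R<C_1d_0$, it follows from $\LP_R(z)\leq\norm{z}$ after increasing $C$.
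\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:groups}]
The algorithm has four steps.
\begin{enumerate}
\item[(1)] Run Papasoglu's algorithm \cite{Pa96} on each presentation. Since the group is hyperbolic, it halts and certifies a linear isoperimetric inequality. This gives a solution of the word problem and a constant $\delta$ for \eqref{e:hyp}.
\item[(2)] Compute $d_0$, $\norm{z}$, and the constant $C$ of Theorem~\ref{t:main}. Find an integer $R\geq\max\{d_0,2\}$ with $Cd_0\norm{z}\log R/R<\epsilon$.
\item[(3)] Use the word problem to list the simplices of $\mathbf{T}_R$ in degrees $n$ and $n+1$, together with the face maps.
\item[(4)] Solve the rational linear program \eqref{e:LP} exactly, and return its value.
\end{enumerate}
By Theorem~\ref{t:main}, the output is within $\epsilon$ of $\norm{[z]}_1$.
\end{proof}

For fixed $\Gamma$ and $z$, the linear program has size $e^{O(R)}$. So the running time is $\exp(O(\epsilon^{-1}\log\epsilon^{-1}))$ as $\epsilon\to0$.

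\section{Products of manifolds and locally symmetric spaces}\label{sec:app}

We first pass from groups to manifolds.

\begin{proof}[Proof of Theorem~\ref{t:manifolds}]
By Proposition~\ref{p:classical}~(i), we may assume that $\pi_1(M)$ itself maps onto a product $\Gamma$ of hyperbolic groups with amenable kernel. The image of $[M]$ in $H_*(\Gamma;\R)$ is represented by an integral cycle $z$ in the bar complex. By Proposition~\ref{p:classical}~(ii), $\norm{M}=\norm{[z]}_1$, and this number is computable by Theorem~\ref{t:groups}. The last assertion follows because closed negatively curved manifolds have hyperbolic fundamental groups.
\end{proof}

To treat irreducible lattices through proportionality, we need their covolumes to be computable.

\begin{lemma}\label{l:volume}
Let $X$ be a symmetric space of non-compact type with the Killing metric, and let $G$ be the identity component of its isometry group. Each torsion-free cocompact lattice $\Lambda<G$ is isomorphic to a cocompact lattice $\Lambda'<G$ for which $\vol(\Lambda'\backslash X)$ is computable.
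\end{lemma}

\begin{proof}
The Lie algebra $\mathfrak{g}$ has a rational form compatible with a Cartan decomposition $\mathfrak{g}=\mathfrak{k}\oplus\mathfrak{p}$ \cite{Bo63}. Hence it has a basis, adapted to this decomposition and orthonormal for the associated inner product, whose structure constants are real algebraic numbers. We identify $G$ with the identity component of the matrix group $\operatorname{Aut}(\mathfrak{g})$.

Since $\Lambda$ is finitely presented, $\operatorname{Hom}(\Lambda,\operatorname{Aut}(\mathfrak{g}))$ is a real algebraic set defined over the real algebraic numbers. By Tarski's transfer principle, its points with algebraic coordinates are dense in it. By Weil's theorem \cite{We60}, every homomorphism close to the inclusion is injective, and its image is a cocompact lattice in $G$. So we can choose $\Lambda'$ to consist of matrices with algebraic entries.

Let $o\in X$ be the base point, and use the coordinates $v\mapsto\exp(v)o$, where $v\in\mathfrak{p}$. The volume density is the determinant of $\sinh(\operatorname{ad}v)/\operatorname{ad}v$ on $\mathfrak{p}$. The number $d(go,g'o)^2$ is the sum of the squared logarithms of the singular values of $g^{-1}g'$. So the density and the functions $d(\cdot,\gamma o)$, for $\gamma\in\Lambda'$, are computable in these coordinates.

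The Dirichlet domain of $\Lambda'$ at $o$ is compact. Within a large ball, it is defined by finitely many inequalities $d(x,o)\leq d(x,\gamma o)$ with $\gamma\neq1$. Equality in one of them holds only on a null set, since this is the zero set of a non-zero real-analytic function. Inner and outer Riemann sums therefore give computable lower and upper bounds that both converge to the volume of the domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:symmetric}]
Write $X=X_1\times\dots\times X_k$, with each $X_j$ of rank one. The isometry group of $X$ has finitely many components. By Proposition~\ref{p:classical}~(i), we may therefore assume that $M=\Lambda\backslash X$ with $\Lambda<G$. Rescaling the factors does not change $\norm{M}$, so we may also assume that $X$ carries the Killing metric.

By Borel's theorem \cite{Bo63} and Lemma~\ref{l:volume}, each $X_j$ covers an oriented closed manifold $M_j$ of computable volume. Put $M_0=M_1\times\dots\times M_k$. By Theorem~\ref{t:manifolds}, the number $\norm{M_0}/\vol(M_0)$ is computable. By Proposition~\ref{p:classical}~(iii), it equals $\norm{M}/\vol(M)$, which proves the second assertion.

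Finally, let $M'=\Lambda'\backslash X$, with $\Lambda'$ given by Lemma~\ref{l:volume}. The manifolds $M$ and $M'$ are aspherical and have isomorphic fundamental groups, so they are homotopy equivalent. Therefore
\begin{equation*}
\norm{M}=\norm{M'}=\vol(M')\cdot\frac{\norm{M_0}}{\vol(M_0)}
\end{equation*}
is computable.
\end{proof}

\begin{thebibliography}{BDDS05}

\bibitem[Bo63]{Bo63} A.~Borel, Compact Clifford--Klein forms of symmetric spaces. \emph{Topology} 2 (1963), 111--122.

\bibitem[BDDS05]{BDDS05} L.~Bowen, J.~A.~De Loera, M.~Develin, and F.~Santos, The Gromov norm of the product of two surfaces. \emph{Topology} 44 (2005), 321--339; erratum, \emph{Topology} 47 (2008).

\bibitem[Bu07]{Bu07} M.~Bucher-Karlsson, Simplicial volume of locally symmetric spaces covered by $\mathrm{SL}_3\R/\mathrm{SO}(3)$. \emph{Geom. Dedicata} 125 (2007), 203--224.

\bibitem[Bu08]{Bu08} M.~Bucher-Karlsson, The simplicial volume of closed manifolds covered by $\HH^2\times\HH^2$. \emph{J. Topol.} 1 (2008), 584--602.

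\bibitem[Bu09]{Bu09} M.~Bucher, Simplicial volume of products and fiber bundles. In \emph{Discrete groups and geometric structures}, Contemp. Math. 501, Amer. Math. Soc., 2009, 79--86.

\bibitem[BM02]{BM02} M.~Burger and N.~Monod, Continuous bounded cohomology and applications to rigidity theory. \emph{Geom. Funct. Anal.} 12 (2002), 219--280.

\bibitem[Ca09]{Ca09} D.~Calegari, Stable commutator length is rational in free groups. \emph{J. Amer. Math. Soc.} 22 (2009), 941--961.

\bibitem[Fr17]{Fr17} R.~Frigerio, \emph{Bounded cohomology of discrete groups}. Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem[Fr37]{Fr37} A.~H.~Frink, Distance functions and the metrization problem. \emph{Bull. Amer. Math. Soc.} 43 (1937), 133--142.

\bibitem[GH90]{GH90} \'E.~Ghys and P.~de la Harpe (eds.), \emph{Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}. Progr. Math. 83, Birkh\"auser, 1990.

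\bibitem[Gr82]{Gr82} M.~Gromov, Volume and bounded cohomology. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 56 (1982), 5--99.

\bibitem[HL19a]{HL19a} N.~Heuer and C.~L\"oh, Simplicial volume of one-relator groups and stable commutator length. arXiv:1911.02470.

\bibitem[HL19b]{HL19b} N.~Heuer and C.~L\"oh, Transcendental simplicial volumes. arXiv:1911.06386.

\bibitem[HL21]{HL21} N.~Heuer and C.~L\"oh, The spectrum of simplicial volume. \emph{Invent. Math.} 223 (2021), 103--148.

\bibitem[Ka03]{Ka03} V.~A.~Kaimanovich, Double ergodicity of the Poisson boundary and applications to bounded cohomology. \emph{Geom. Funct. Anal.} 13 (2003), 852--861.

\bibitem[LS06]{LS06} J.-F.~Lafont and B.~Schmidt, Simplicial volume of closed locally symmetric spaces of non-compact type. \emph{Acta Math.} 197 (2006), 129--143.

\bibitem[ML63]{ML63} S.~Mac Lane, \emph{Homology}. Springer, 1963.

\bibitem[Mi01]{Mi01} I.~Mineyev, Straightening and bounded cohomology of hyperbolic groups. \emph{Geom. Funct. Anal.} 11 (2001), 807--839.

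\bibitem[Pa96]{Pa96} P.~Papasoglu, An algorithm detecting hyperbolic groups. In \emph{Geometric and computational perspectives on infinite groups}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. 25, Amer. Math. Soc., 1996, 193--200.

\bibitem[Sc06]{Sc06} V.~Schroeder, Quasi-metric and metric spaces. \emph{Conform. Geom. Dyn.} 10 (2006), 355--360.

\bibitem[Th79]{Th79} W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}. Lecture notes, Princeton University, 1979.

\bibitem[We60]{We60} A.~Weil, On discrete subgroups of Lie groups. \emph{Ann. of Math.} 72 (1960), 369--384.

\bibitem[We05]{We05} S.~Weinberger, \emph{Computers, rigidity, and moduli}. Princeton Univ. Press, 2005.

\end{thebibliography}

\end{document}
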